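\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Eternal Inflation: When Does Quantum Gravity Prohibit It?}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how strongly quantum gravity must constrain a scalar
potential to prohibit eternal inflation at a de Sitter critical
point. We work in stochastic inflation on a fixed de Sitter
background, with any number of fields and any smooth potential, and
use neither the slow roll nor the separate universe approximation. We
prove that in the semiclassical limit the inflating volume has growth
exponent $3-\Gamma$, where $\Gamma$ is the sum of the growth rates of
all unstable modes of a causal patch, including the inhomogeneous
ones. Consequently the refined de Sitter conjecture prohibits eternal
inflation at every critical point if its constant satisfies $c'>9/4$,
and fails to do so if $c'<9/4$. Earlier analyses gave $4/3$,
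$\sqrt3$, $3$ or $6$. The threshold is independent of the amplitude
of the quantum fluctuations.
\end{abstract}

\maketitle

\section{Introduction}

Inflation accounts for the initial state of the hot big bang, but its
own beginning may be out of reach. If inflating regions reproduce
faster than they decay, inflation never ends globally, and predictions
depend on a choice of measure. Reproduction can take place in a false
vacuum \cite{GW}, or through quantum fluctuations on a slope or at a
hilltop of the potential \cite{VL}.

Wang \cite{Wang} suggested that quantum gravity removes these
possibilities. His evidence consists of general arguments and a list
of models, many of which limit the quantum fluctuation relative to the
classical roll. A model independent form of the question has since
become available. The refined de Sitter conjecture (RdSC) \cite{RdSC}
requires that wherever $V>0$,
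\begin{equation}\label{rdsc}
 M_p|\nabla V|\geq cV\quad\mbox{or}\quad
 M_p^2\min{\rm eig}\,V''\leq-c'V~.
\end{equation}
This excludes false vacua. It also excludes reproduction on slopes
\cite{slopes}, where the threshold is known \cite{CDNSZ,Rud}. (For a
recent treatment of slopes and false vacua under trans-Planckian
censorship, see \cite{Gul}.) Maxima and saddle points remain. There
the classical roll vanishes, and the outcome depends on
$\eta=M_p^2V''/V$.

The literature does not agree on this case. The critical value of
$|\eta|$ is taken to be $4/3$ in \cite{BDV}, following the theory of
thick domain walls \cite{BV}. A lifetime estimate gives $\sqrt3$
\cite{Kinney}, and the slow roll Fokker--Planck equation gives $3$
\cite{Rud}. Slow roll fails at such values, and the most recent
analysis, which drops it, finds $6$ \cite{TD}. The last three results
treat a Hubble patch as homogeneous.

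That assumption also fails. Let the homogeneous mode grow as
$e^{\lambda Ht}$. The physical gradient then grows as
$e^{(\lambda-1)Ht}$, and is unstable for $\lambda>1$ \cite{BV,GA}. A
patch can stay on the hilltop only if the field and the three
components of its gradient are all tuned. One therefore expects a
decay rate $\lambda+3(\lambda-1)$ in Hubble units, which overtakes the
volume growth at $\lambda=3/2$, or $|\eta|=9/4$.

In this paper, we turn this expectation into a theorem for the
nonlinear stochastic field equation, in both directions and for any
number of fields. The growing modes themselves are known, see
\cite{IMS}. It is also known that in finite dimensional systems the
escape rate from a saddle is the sum of the positive exponents
\cite{escape}. To our knowledge, the resulting criterion for eternal
inflation and its proof are new. Section II derives the criterion and
applies it to proposed features of quantum gravity. Section III
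summarizes the results and their limits.

\section{The threshold and quantum gravity}

We state the criterion in Subsection A and prove it in Subsections
B--D. The remaining subsections contain the applications.

\subsection{General Setting}

We set $H=1$, so that $ds^2=-dt^2+e^{2t}dx^2$ and the semiclassical
limit is $M_p\to\infty$. Consider $n$ canonical fields with
\begin{equation}
 V(\varphi)=3M_p^2\,U(\varphi/M_p)~,\qquad U(0)=1~,
\end{equation}
where $U$ is a fixed smooth function. Until Subsection E we assume
$\nabla U(0)=0$. Let $m^2=V''(0)$, with eigenvalues $m_a^2=3\eta_a$,
and define
\begin{align}
 \Box_m&=\partial_t^2+3\partial_t-e^{-2t}\nabla^2+m^2~,\nonumber\\
 R(\varphi)&=\nabla V(\varphi)-m^2\varphi~.
\end{align}

In stochastic inflation \cite{Star}, a mode joins the classical field
when its physical momentum drops below a cutoff $\Lambda$. Let
$Z_s(t,x)$ be the centered, homogeneous Gaussian solution of
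$\Box_mZ_s=0$ made of independent modes with $\Lambda<k<\Lambda e^s$.
At the time $\ln(k/\Lambda)$, the mode and its time derivative have
power spectrum $k^{-3}\Sigma$. We allow any $\Lambda>0$ and any real
positive definite $2n\times2n$ matrix $\Sigma$. The symmetrized
Bunch--Davies correlator has this form, and is positive definite by
the Wronskian condition. The field obeys
\begin{equation}\label{eom}
 \varphi(t,x)=Z_t(t,x)+\psi(t,x)~,\qquad \Box_m\psi=-R(\varphi)~.
\end{equation}
This is the usual Langevin equation with the acceleration and gradient
terms retained (compare \cite{YW}). The initial data have locally
finite energy and are independent of the noise.

We call the Cauchy data of $\psi+Z_\tau$ the state at time $\tau$.
Equation (\ref{eom}) can be restarted from this state with noise
$Z_t-Z_\tau$. The new noise is independent of the past, and after a
dilation it has the same law as the original one.

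Fix a window $|\varphi|\leq\delta M_p$. Let $I_t$ be the set of $x$
such that the field lies in the window throughout the causal past of
$(t,x)$,
\begin{equation}
 |y-x|\leq e^{-s}-e^{-t}~,\qquad 0\leq s\leq t~.
\end{equation}
This parallels the false vacuum case \cite{GW}, where a point inflates
if no bubble has formed in its past. The sets $I_t$ decrease with $t$.
For a bounded comoving region $\Omega$, the inflating volume is
${\cal V}(t)=e^{3t}|I_t\cap\Omega|$. Inflation is eternal if
$I_t\cap\Omega$ is nonempty for all $t$, as in \cite{fractal}.

For each $\eta_a\leq0$, let $\lambda_a\geq0$ solve
$\lambda_a(\lambda_a+3)=-3\eta_a$, and define
\begin{equation}\label{Gamma}
 \Gamma=\sum_{\eta_a\leq0}\ \sum_{0\leq j\leq\lambda_a}
 \frac{(j+1)(j+2)}{2}\,(\lambda_a-j)~,
\end{equation}
with $j$ an integer. We shall prove two statements.

{\bf (A)} {\it For every $\beta>0$ there is a $\delta_0>0$,
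independent of $M_p$, such that for $\delta\leq\delta_0$, all initial
data and every bounded $\Omega$,
\begin{equation}\label{A}
 P(I_t\cap\Omega\neq\emptyset)+\langle{\cal V}(t)\rangle
 \leq Ce^{(3-\Gamma+\beta)t}~.
\end{equation}
Hence if $\Gamma>3$ and $\delta$ is small, inflation almost surely
ends throughout $\Omega$ in finite time.}

{\bf (B)} {\it Let $\Gamma<3$, $0<\beta<3-\Gamma$ and $\delta>0$, and
let $M_p$ be sufficiently large. Suppose the field starts at rest at
the critical point on a ball $\Omega$ of radius at least $2$. Then
with positive probability inflation is eternal, and
\begin{equation}\label{B}
 {\cal V}(t)\geq C^{-1}e^{(3-\Gamma-\beta)t}\quad\mbox{for all }t~.
\end{equation}
This probability tends to one as the radius of $\Omega$ grows.}

Here and below, $C$ denotes positive constants independent of time.
Both statements apply to the same window, whose width is a fixed
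fraction of $M_p$ and can be arbitrarily large compared with $H$.

\subsection{Growing Modes of a Causal Patch}

We first separate the growing modes from the rest of the linear
evolution. The method resembles the one used for self-similar blowup
in wave equations \cite{blowup}. Since $m^2$ can be diagonalized, it
suffices to treat one field.

Around a comoving point $x$, use the physical position
$\xi=e^t(y-x)$. Let $B_\rho$ be the ball $|\xi|\leq\rho$, let
$D=\xi\cdot\nabla_\xi$, and let a dot denote the time derivative at
fixed $\xi$. Then
\begin{align}
 \Box_mu&=\ddot u+(2D+3)\dot u+(L+m^2)u~,\label{sim}\\
 L&=D^2+3D-\nabla_\xi^2
 =-\partial_i(\delta_{ij}-\xi_i\xi_j)\partial_j~.\nonumber
\end{align}
With $\lambda=-3/2+\sqrt{9/4-m^2}$, this is
\begin{equation}\label{factor}
 \Box_m=(\partial_t+D-\lambda)(\partial_t+D+\lambda+3)-\nabla_\xi^2~.
\end{equation}
No signal enters $B_\rho$ if $\rho\geq1$. The free equation thus
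defines an evolution $S(t)$ of the Cauchy data on such a ball.

The space ${\cal P}$ of polynomial data of degree less than $J$ is
invariant. As $\nabla_\xi^2$ lowers the degree, (\ref{factor}) shows
that the exponents on ${\cal P}$ are $\lambda-j$ and $-3-\lambda-j$,
for $j<J$, with multiplicity $(j+1)(j+2)/2$. Every homogeneous
polynomial $p$ of degree $j\leq\lambda$ gives a solution
\begin{equation}\label{modes}
 u=e^{(\lambda-j)t}\,(p+\mbox{terms of lower degree})~.
\end{equation}
Indeed, the product in (\ref{factor}) acts on the term of degree
$j-2i$ as $-2i(2\lambda+3-2i)\neq0$, so the lower terms are fixed
recursively.

Let $E_+$ be the span of the modes (\ref{modes}) of all the fields
with positive exponent, and $E_0$ the span of those with nonnegative
exponent. On either space the exponents add up to $\Gamma$. The
leading terms $p$ are independent, so a nonzero element of $E_+$ has
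a nonzero polynomial as its field component.

We control the other modes in two norms. Let $X$ be the completion of
the smooth data on $B_1$ in the norm
\begin{equation}
 \|(u,\dot u)\|_X^2=\int_{B_1}(\dot u^2+uLu+u^2)~.
\end{equation}
The operator $L$ is symmetric and nonnegative, because
$(\delta_{ij}-\xi_i\xi_j)\xi_j=0$ on the boundary. Using
$\int\dot u(2D+3)\dot u=\oint\dot u^2$, we find for $\Box_mu=f$
\begin{equation}\label{energy}
 \frac{d}{dt}\int(\dot u^2+uLu+m^2u^2)=-2\oint\dot u^2+2\int f\dot u~.
\end{equation}
So $S(t)$ is a strongly continuous semigroup on $X$, and Duhamel's
formula holds for sources in $L^2$.

The eigenfunctions of $L$ are the orthogonal polynomials on $B_1$,
with eigenvalue $j(j+3)$ in degree $j$. Choose $J$ such that
$J(J+3)+m_a^2\geq1$ for all $a$. For a free solution $u$, let
$u_\perp$ be its part orthogonal in $L^2$ to the polynomials of degree
less than $J$. When (\ref{sim}) is integrated against $\dot u_\perp$,
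the polynomial part drops out. Hence $u_\perp$ obeys (\ref{energy})
with $f=0$. Its energy is equivalent to its squared norm, so $S(t)$ is
uniformly bounded on the quotient $X/{\cal P}$.

The second space is the Sobolev space $Y=H^{J+1}(B_2)\times H^J(B_2)$
of data $(u,\partial_tu|_y)$. The ordinary energy inequality bounds
$S(t)$ by $Ce^{\omega t}$ on $H^1(B_2)\times L^2(B_2)$, for some
$\omega$. Comoving derivatives commute with $\Box_m$, and
$\nabla_\xi=e^{-t}\nabla_y$. The $H^1\times L^2$ norm of the $J$-th
derivatives therefore changes by at most a factor
$Ce^{(\omega-J)t}$. By the Poincar\'e inequality, this quantity is an
equivalent norm on $Y/{\cal P}$. We take $J>\max(\omega,2)$, so that
$S(t)$ decays exponentially on $Y/{\cal P}$.

An operator that is invertible on ${\cal P}$ and on the quotient is
invertible. Outside the spectral disc of the quotient, the spectrum of
$S(1)$ thus consists of its eigenvalues on ${\cal P}$. The associated
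spectral projections vanish on the quotient, so their ranges lie in
${\cal P}$. We obtain bounded projections $\Pi_+:X\to E_+$ and
$\Pi_0:Y\to E_0$, commuting with $S(t)$, such that
\begin{align}
 \|S(t)(1-\Pi_+)\|_X&\leq C_\gamma e^{\gamma t}
 &&\mbox{for all }\gamma>0~,\label{splitX}\\
 \|S(t)(1-\Pi_0)\|_Y&\leq Ce^{-\gamma_0t}
 &&\mbox{for some }\gamma_0>0~.\label{splitY}
\end{align}

Finally, the noise excites all of these modes. Let $\chi$ be the
Cauchy data of $Z_1$ at $t=1$ on the ball. A nonzero linear functional
on $E_+$ or $E_0$, composed with the projection, is a nonzero
distribution $\ell$ of compact support. Its Fourier transform
$\hat\ell$ is analytic, so it cannot vanish throughout the shell
$\Lambda<k<\Lambda e$. The variance of $\ell(\chi)$ is the integral
over this shell of a positive definite form in $\hat\ell$. So
$\Pi_+\chi$ and $\Pi_0\chi$ are nondegenerate Gaussian vectors.

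\subsection{Prohibition for $\Gamma>3$}

In this subsection we prove (A), which is trivial if $\Gamma=0$. By
causality, $I_t$ does not depend on $R$ outside the window. We may
therefore compose $R$ with the nearest point projection onto the
window. Then $R$ has a global Lipschitz constant $\epsilon\leq
C\delta$, uniformly in $M_p$, and (\ref{eom}) has a unique solution
for all times.

We claim that for $0<\rho\leq1$ and $\beta>0$, if $\epsilon$ is small
enough, then for every center $x$ and integer $T\geq1$,
\begin{equation}\label{ball}
 P\big(|\varphi(T)|\leq\delta M_p\mbox{ on }B_\rho\big)
 \leq Ce^{-(\Gamma-\beta)T}~.
\end{equation}

Identify $E_+$ with $\mathbb R^d$ using the modes (\ref{modes}). On
this space $S(t)=e^{Kt}$, where $K$ is diagonal with trace $\Gamma$
and smallest entry $\kappa>0$. The vector $\theta=\Pi_+\chi$ has a
bounded density. Gaussian regression gives
\begin{equation}
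 Z_s=Z_s^0+h_s\theta~,
\end{equation}
where $Z^0$ is independent of $\theta$, and $h_s$ is a deterministic
linear map into smooth free solutions. Later shells are independent
of $\theta$, so $h_s=h_1$ for $s\geq1$. Also, $\Pi_+$ maps the data of
$h_1\theta$ at $t=1$ to $\theta$. We fix $Z^0$ and the initial data,
and bound the volume of the set $A$ of $\theta$ for which the event in
(\ref{ball}) occurs.

Let $w$ be the difference of the fields belonging to
$\theta\neq\theta'$, and put $\Delta=\theta-\theta'$. The function
$w-h_t\Delta$ has zero initial data and a source bounded by
$\epsilon|w|$. By Gronwall's inequality, its data at $t=1$ are
$O(\epsilon|\Delta|)$ in $X$. For $t\geq1$ we have
$|\Box_mw|\leq\epsilon|w|$.

Split the data of $w$ as $z+v$, with $z\in E_+$ and $\Pi_+v=0$. For
$v$ use the norm $|v|=\sup_{t\geq0}e^{-\kappa t/2}\|S(t)v\|_X$, which
is equivalent to the $X$ norm by (\ref{splitX}). Then
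\begin{equation}\label{start}
 z(1)=\Delta+O(\epsilon|\Delta|)~,\qquad |v(1)|\leq C|\Delta|~,
\end{equation}
and Duhamel's formula gives
\begin{align}
 |\dot z-Kz|&\leq C\epsilon(|z|+|v|)~,\nonumber\\
 \frac{d|v|}{dt}&\leq\frac\kappa2|v|+C\epsilon(|z|+|v|)~,
\end{align}
where the last derivative is the upper right derivative. These
constants do not depend on $Z^0$, the initial data, $x$, $\delta$ or
$M_p$. The ratio $r=|v|/|z|$ obeys
\begin{equation}
 \dot r\leq-\frac\kappa2r+C\epsilon(1+r)^2~.
\end{equation}
By (\ref{start}), $r(1)\leq r_0$ for a constant $r_0$. For small
$\epsilon$ the right side is negative at $r=r_0$. Hence $r\leq r_0$ at
all later times, $z$ never vanishes, and
\begin{equation}\label{cone}
 r(t)\leq r_0e^{-\kappa(t-1)/2}+C\epsilon~.
\end{equation}
It follows that $|\dot z-Kz|\leq C\epsilon|z|$. Integrating
$e^{-Ks}z(t+s)$ over $0\leq s\leq1$, we get
\begin{equation}\label{expand}
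 |e^{-K}z(t+1)|\geq e^{-C\epsilon}|z(t)|~.
\end{equation}

Let $F_t(\theta)$ be $z(t)$ for the pair $(\theta,0)$. For a general
pair, $z(t)=F_t(\theta)-F_t(\theta')$. So (\ref{expand}) says that the
map $e^{-K}F_{t+1}(\theta)\mapsto F_t(\theta)$ has Lipschitz constant
$e^{C\epsilon}$. Such a map increases volumes in $\mathbb R^d$ by at
most $e^{Cd\epsilon}$. Using $\det e^K=e^\Gamma$ and (\ref{start}), we
obtain
\begin{equation}\label{vol}
 |F_T(A)|\geq C^{-1}e^{(\Gamma-Cd\epsilon)T}|A|~.
\end{equation}

On the other hand, a nonzero polynomial cannot vanish on $B_\rho$. For
small $\epsilon$ and large $T$, (\ref{cone}) therefore gives
\begin{equation}
 \|w(T)\|_{L^2(B_\rho)}\geq\frac{|z|}{C_\rho}-C|v|
 \geq\frac{|z(T)|}{2C_\rho}~.
\end{equation}
If $\theta,\theta'\in A$, the left side is at most $C\delta M_p$. So
the diameter of $F_T(A)$ is bounded independently of $T$. Together
with (\ref{vol}) and the bounded density of $\theta$, this proves
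(\ref{ball}).

Now let $x\in I_t$ with $t\geq2$, and put $T=\lfloor t\rfloor-1$. At
time $T$, the causal past of $(t,x)$ has physical radius at least
$1-e^{-1}>1/2$. It contains a ball $B_{1/4}$ centered on a point of
the cubic lattice of physical spacing $1/4$. Only $O(e^{3T})$ lattice
points are needed for $x\in\Omega$. Summing (\ref{ball}) over them
bounds the first term of (\ref{A}). Integrating (\ref{ball}) over $x$
bounds the second. This proves (A).

\subsection{Self-Reproduction for $\Gamma<3$}

To prove (B), we construct a growing family of inflating patches. We
do not assume that different patches are independent.

We need three facts about centered Gaussian vectors in separable
Banach spaces. Let ${\cal C}$ be closed, convex and symmetric, $\ell$
a continuous linear functional, and $h$ a vector of finite
Cameron--Martin norm $|h|_{\rm CM}$. The Khatri--\v Sid\'ak inequality
and the shift inequality \cite{LS} state that
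\begin{gather}
 P(G\in{\cal C},|\ell(G)|\leq1)\geq
 P(G\in{\cal C})P(|\ell(G)|\leq1)~,\label{KS}\\
 P(G+h\in{\cal C})\geq e^{-|h|_{\rm CM}^2/2}P(G\in{\cal C})~.\label{CM}
\end{gather}
Further, if $G,G'$ are jointly Gaussian and $f,f'$ have Lipschitz
constant one, then
\begin{equation}\label{cov}
 |{\rm Cov}(f(G),f'(G'))|\leq
 \sup_{\|\ell\|,\|\ell'\|\leq1}|\langle\ell(G)\ell'(G')\rangle|~.
\end{equation}
This follows from the covariance identity \cite{HPS}, which writes
the covariance as an average of $\nabla f$ and $\nabla f'$ contracted
with the cross covariance of $G$ and $G'$. It passes to the space used
below by finite dimensional approximation.

Call $(t,x)$ good if the state on the ball $B_2$ around it has $Y$
norm at most $Q$. We shall choose $Q$ first, then an integer
$T\geq2$, and $M_p$ last. Let $(0,0)$ be good. Its candidate children
are the points $(T,b)$ with $b\in e^{-T}\mathbb Z^3$ and
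$|b|\leq1/3$. There are of order $e^{3T}$ of them. For $1\leq t\leq
T$, the ball $B_2$ around $b$ lies in the domain of dependence of the
parent ball,
\begin{equation}
 {\cal D}=\{|y|\leq1+e^{-t},\ 0\leq t\leq T\}~.
\end{equation}

{\it The linear problem.} For $R=0$, the state at $(T,b)$ is
\begin{equation}
 \Phi_b=S(T-1)\Phi_b'+G~,\qquad G=\sum_{i=1}^TS(T-i)\chi_i~.
\end{equation}
Here $\Phi'_b$ is the parent state freely evolved to $(1,b)$, so that
$\|\Phi_b'\|\leq CQ$. The $\chi_i$ are independent copies of $\chi$.

By (\ref{splitY}), $\langle\|(1-\Pi_0)G\|\rangle\leq C_1$ uniformly in
$T$. This norm is thus at most $2C_1$ with probability at least $1/2$.
The coefficient of $\Pi_0G$ along a unit mode of exponent $\kappa_l$
has variance at most $CTe^{2\kappa_lT}$. It lies in $[-1,1]$ with
probability at least $C^{-1}T^{-1/2}e^{-\kappa_lT}$. Put $d_0=\dim
E_0$ and $Q=4(2C_1+d_0)$. Applying (\ref{KS}) $d_0$ times,
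\begin{equation}
 P(\|G\|\leq Q/4)\geq C^{-1}T^{-d_0/2}e^{-\Gamma T}~.
\end{equation}

Next, let $h$ be the conditional mean of $\chi$ given
$\Pi_0\chi=\Pi_0\Phi'_b$. Since $\Pi_0\chi$ is nondegenerate, both
$\|h\|$ and $|h|_{\rm CM}$ are at most $CQ$. As $\Pi_0(\Phi'_b-h)=0$,
(\ref{splitY}) gives $\|S(T-1)(\Phi'_b-h)\|\leq Q/4$ for large $T$.
The rest of $\Phi_b$ is $G$ with $\chi_1$ shifted by $h$. By
(\ref{CM}),
\begin{equation}
 P(\|\Phi_b\|\leq Q/2)\geq C^{-1}T^{-d_0/2}e^{-\Gamma T}~,
\end{equation}
uniformly in $b$ and in the good parent state. We can therefore fix
$T$ so that the mean number of candidates with $\|\Phi_b\|\leq Q/2$ is
at least $4g$, where
\begin{equation}
 g=e^{(3-\Gamma-\beta)T}>1~.
\end{equation}

{\it The nonlinear problem.} The noise in ${\cal D}$ is determined by
the data of $Z_s$ on the parent ball at $t=0$, for $0\leq s\leq T$.
These form a Gaussian vector $\nu\in C([0,T];Y)$. Choose $Q'$ so that
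$P(\|\nu\|>Q')$ times the number of candidates is at most $2g$. Let
$\sigma$ equal $1$ on $[0,1]$, vanish on $[3/2,\infty)$, and be linear
in between. The function
\begin{equation}
 f(\nu)=\sigma\Big(\frac{\|\nu\|}{Q'}\Big)
 \sum_b\sigma\Big(\frac{2\|\Phi_b\|}{Q}\Big)
\end{equation}
satisfies $\langle f\rangle\geq2g$. It is bounded and Lipschitz in
$\nu$, uniformly in the parent state.

If $f\neq0$, then $\|\nu\|\leq3Q'/2$. The linear field is then bounded
in $H^{J+1}$ on the slices of ${\cal D}$, and hence pointwise, by a
constant independent of $M_p$. On bounded sets of field values, $R$
and its derivatives are $O(1/M_p)$. Since $H^J$ is an algebra, Picard
iteration of (\ref{eom}) converges in ${\cal D}$ for large $M_p$, and
changes the state by $O(1/M_p)$ in $H^{J+1}\times H^J$.

So for large $M_p$, if $f\neq0$, the field stays in the window
throughout ${\cal D}$, and each candidate with $\|\Phi_b\|\leq3Q/4$ is
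good in the nonlinear theory. We call these candidates the children,
and assign no children if $f=0$. The number of children is at least
$f$.

{\it Iteration.} Suppose generation $i$ consists of $N_i$ good points
at time $iT$, at mutual physical distances of at least one. Their
children are again separated by at least one. Given the past, their
number is at least $\sum_xf_x(\nu_x)$, where the sum runs over the
parents and has mean at least $2gN_i$.

Rescale so that the parents are at $t=0$. The covariance between
$\nu_x$ and $\nu_{x'}$, and each of its spatial derivatives, is the
integral over a bounded shell in $k$ of a smooth function times
$e^{ik\cdot(x-x')}$. One integration by parts bounds it by $C/|x-x'|$.
By (\ref{cov}), the same bound holds for ${\rm Cov}(f_x,f_{x'})$. For
unit separated points, $\sum_{x'\neq x}|x-x'|^{-1}\leq CN_i^{2/3}$.
The variance of the sum is thus at most $CN_i^{5/3}$, and Chebyshev's
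inequality gives
\begin{equation}
 P(N_{i+1}<gN_i\,|\,{\rm past})\leq CN_i^{-1/3}~.
\end{equation}
Summing a geometric series, we find that a generation of size $N$
grows by a factor of at least $g$ at every later step, with
probability at least $1-CN^{-1/3}$.

A large initial ball supplies a large $N_0$ directly. If only
$N_0\geq1$, the bound on the mean shows that $N_{i+1}\geq gN_i$ has
positive conditional probability at each step. Finitely many such
steps reach any required size. Hence $N_i\geq g^i$ for all $i$ with
positive probability.

Finally, let $x_i$ belong to generation $i$, with ancestors $x_j$. Then
$|x_i-x_j|<e^{-jT}/2$. If $|x-x_i|<e^{-iT}/2$, it follows that
$|x-x_j|\leq e^{-jT}$. The causal past of $(iT,x)$ is then covered by
the regions ${\cal D}$ of the ancestors, so $x\in I_{iT}\cap\Omega$.
These balls around the $x_i$ are disjoint, and ${\cal V}(iT)\geq\pi
N_i/6$. Since $I_t$ decreases, (\ref{B}) follows for all $t$. This
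proves (B).

\subsection{Refined de Sitter Conjecture (RdSC)}

The contribution of one tachyon to (\ref{Gamma}) increases with
$\lambda$, and begins as
\begin{equation}
 \Gamma_1(\lambda)=\begin{cases}\lambda~,&0\leq\lambda\leq1~,\\
 4\lambda-3~,&1\leq\lambda\leq2~.\end{cases}
\end{equation}
It reaches $3$ at $\lambda=3/2$. Restoring $H$, the threshold is
\begin{equation}
 m^2=-\frac{27}{4}H^2~,\qquad \eta=-\frac94~.
\end{equation}
If (\ref{rdsc}) holds with $c'>9/4$, every critical point with $V>0$
has $\Gamma>3$, whatever the other masses are, and (A) applies. If
$c'<9/4$, the potential $U=1-c'\varphi^2/(2M_p^2)$ obeys (\ref{rdsc})
wherever it is positive, and it inflates eternally by (B).

The known exclusion of slopes \cite{slopes,CDNSZ} also holds for
(\ref{eom}). Let $\nabla U(0)\neq0$. Restart the equation at an
integer time $\tau$, and integrate it against a smooth test function
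of unit integral supported in $\tau<t<\tau+1$, $|\xi|<1/4$. If the
field is in the window there, integration by parts gives
\begin{equation}
 M_p|\nabla U(0)|\leq C\big(\delta M_p+\sup|Z_t-Z_\tau|\big)~.
\end{equation}
For small $\delta$ this requires noise of order $M_p$, an event whose
probability $p$ tends to zero as $M_p\to\infty$. The events for
different $\tau$ are independent. The lattice argument of Subsection C
then gives $P(I_t\cap\Omega\neq\emptyset)\leq C(e^3p)^T$, which tends
to zero for large $M_p$.

So for $c'>9/4$ and any $c>0$, every point with $V>0$ has a
neighborhood in field space that does not support eternal inflation in
the semiclassical limit. The constant $9/4$ cannot be lowered.

We can also find the best criterion in terms of the sum
$\eta_{\rm tot}=\sum_{\eta_a<0}|\eta_a|$, for which the slow roll
analysis gives the threshold $3$ \cite{Rud}. For $\lambda\leq3/2$,
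\begin{equation}
 \frac34\Gamma_1\leq|\eta|=\frac{\lambda(\lambda+3)}3\leq\frac43\Gamma_1~.
\end{equation}
This is immediate for $\lambda\leq1$. For $1\leq\lambda\leq3/2$ it
reduces to $(2\lambda-3)(2\lambda-9)\geq0$ and
$(\lambda-1)(\lambda-12)\leq0$. Therefore
\begin{equation}
 \eta_{\rm tot}>4\ \Rightarrow\ \Gamma>3~,\qquad
 \eta_{\rm tot}<\frac94\ \Rightarrow\ \Gamma<3~.
\end{equation}
Both constants are optimal, as shown by three fields with $\lambda$
just below $1$ and by one field with $\lambda$ just above $3/2$.

\subsection{Weak Gravity Conjecture (WGC)}

Consider an axion with $V=V_0+V_1\cos(\varphi/f_a)$, where
$-V_1<V_0\leq V_1$, so that the maximum is positive and the minimum is
not. At the maximum, $|\eta|\geq M_p^2/(2f_a^2)$. Eternal inflation
there is prohibited if
\begin{equation}
 f_a<\frac{\sqrt2}{3}M_p\simeq0.47M_p~,
\end{equation}
and this is sharp for $V_0=V_1$. The criteria of \cite{Rud} and
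\cite{TD} would require $f_a<0.41M_p$ and $f_a<0.29M_p$.

The axionic WGC \cite{WGC} takes the form $f_aS_{\rm inst}\leq
c_WM_p$, with $c_W$ of order one. So the WGC prohibits eternal
inflation on this hilltop whenever the instanton action exceeds
$3c_W/\sqrt2$.

\subsection{Minimal Length and Non-Commutativity}

It is argued in \cite{Wang} that quantum gravity should work against
eternal inflation by suppressing fluctuations. The example given is
spacetime non-commutativity, which reduces the amplitude by a factor
$M_N^2/H^2$, with $M_N$ the non-commutative scale \cite{CW}. A minimal
length is often modeled in a related way, by prescribing the state of
each mode at a fixed physical momentum \cite{Dan}.

To the extent that such effects only change the Gaussian state of the
incoming modes, they change $\Lambda$ and $\Sigma$. Neither enters
$\Gamma$, and (B) holds for every positive definite $\Sigma$, however
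small. So suppressing the fluctuations by a finite factor cannot
prohibit eternal inflation at a critical point with $\Gamma<3$.

\subsection{Thin Walls and Earlier Thresholds}

For a quadratic potential we have $R=0$, so (\ref{ball}) holds for
every $\delta$ and $\rho$, with no condition on the past of the ball.
Summing over a lattice and using the Borel--Cantelli lemma gives a
stronger form of (A). If $\Gamma>3$, then for any window and any fixed
physical radius, almost surely no ball of that radius in $\Omega$ lies
in the window at sufficiently late integer times. The threshold is
thus not a product of the light cone definition of $I_t$.

This also explains the value $6$ in \cite{TD}. Take one field with
$3/2<\lambda<3$ and zero initial data. The field and its physical
gradient at a point are independent Gaussians, with widths of order
$e^{\lambda t}$ and $e^{(\lambda-1)t}$. The mean volume with
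$|\varphi|\leq\delta M_p$ does grow as $e^{(3-\lambda)t}$, and this
growth stops at $\lambda=3$, or $|\eta|=6$. But the typical gradient
energy in that volume grows as $e^{2(\lambda-1)t}$ and eventually
exceeds $V$. The volume consists of thin walls, and contains no
inflating Hubble patch.

In the other direction, walls already become thin at $\lambda=1$,
which is the value $4/3$ of \cite{BV,BDV}. For $1<\lambda<3/2$, (B)
shows that rare patches with a small gradient still reproduce. For
example, a hilltop with $\eta\simeq-2$ is regarded in \cite{BDV} as
not eternal. For $\eta=-2$ we find $\Gamma=2\sqrt{33}-9\simeq2.49$, so
it is eternal in the semiclassical limit.

\section{Conclusion}

We have found the criterion for eternal inflation at a de Sitter
critical point of a general potential. Inflation ends almost surely if
$\Gamma>3$, and is eternal with positive probability in the
semiclassical limit if $\Gamma<3$. The suggestion that quantum gravity
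prohibits eternal inflation thereby takes a sharp form. The RdSC
achieves this for $c'>9/4$ and does not for $c'<9/4$, while a finite
suppression of the fluctuations leaves the threshold unchanged.

These are theorems about the stochastic equation (\ref{eom}), and the
RdSC and the WGC remain conjectures. As in \cite{Rud,TD}, the Hubble
rate is held fixed near the hilltop. Metric perturbations do not
change the linear exponents there, since the stress tensor has no term
linear in $\varphi$, but we have not proved the nonlinear statements
with dynamical gravity. The borderline case $\Gamma=3$ is not decided.
The results are also local in field space. They do not cover histories
that cycle through distant regions by tunneling, or the inflating
bubble walls of \cite{BDV}. A complete prohibition of eternal
inflation would have to exclude these by a further argument.

\end{document}
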